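\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Kr}{K_{\mathrm{rat}}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\ba}{\overline{\alpha}}
\newcommand{\Rred}{R_{\mathrm{red}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\let\Im\relax\DeclareMathOperator{\Im}{Im}
\let\Re\relax\DeclareMathOperator{\Re}{Re}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Reflection maps and Hamiltonian flows]
{Reflection maps, Hamiltonian flows, and a short proof of their Poisson properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Caudrelier attached reflection maps to factorization problems in the
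rational loop group, and showed that they are symplectic on Grassmannians and
projective spaces and Poisson on the group itself. We give a short,
self-contained proof. A polar decomposition shows that the exchange of two
simple factors is the time-one map of a Hamiltonian flow. Liouville's theorem
then gives the reflection equation, and shows that the reflection of any loop
is a finite sequence of symplectic moves. The $N$-body polarization reflection
map of the $n$-Manakov system is a special case.
\end{abstract}

\maketitle

\section{Introduction}

The reflection equation of Cherednik \cite{C} and Sklyanin \cite{Sk} does for
scattering off a wall what the Yang-Baxter equation does in the bulk: it makes
the outcome independent of the order of the elementary events. Drinfeld
\cite{Dr} asked for solutions of the Yang-Baxter equation which are maps of
sets. Such Yang-Baxter maps $R$ appear when solitons with internal degrees of
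freedom collide \cite{V,GV,APT}. For the $n$-Manakov system
$iq_t=q_{xx}+2\|q\|^2q$ on a half-line, Caudrelier and Zhang \cite{CZ} found
that the change of polarization at the boundary obeys a parametric form of the
equation
\begin{equation}\label{RE}
\bB_1R_{21}\bB_2R_{12}=R_{21}\bB_2R_{12}\bB_1 ,
\end{equation}
where subscripts indicate the factors acted upon. The solutions $\bB$ are
called reflection maps; see also \cite{CCZ}.

Li and Caudrelier \cite{LC} placed this example in the rational loop group
$\Kr$. There $R$ exchanges two factors of a product, and $\bB$ comes from
exchanging a loop $g$ with its mirror image $\sigma(g)$. Their main result is
that these maps solve \eqref{RE} and are symplectic or Poisson: on projectors
\cite[Theorem 3.4]{LC}, on projective spaces
\cite[Proposition 4.3, Theorem 4.4]{LC}, and on Poisson Lie groups
\cite[Theorem 5.7, Corollary 5.11]{LC}. Their proof imports Li's earlier
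theorems that $R$ is symplectic and Poisson \cite[Theorems 2.2, 2.9]{LC}, and
passes to the graph of $\sigma$ by Dirac reduction. It derives \eqref{RE} from
an identity between two products of six Yang-Baxter maps on four factors.

Here we prove the same statements without these tools, from two observations.
First, two simple factors are exchanged by conjugating their projectors with a
matrix $a-i\mu$, where $a$ is a real constant and $\mu$ is the moment map. The
positive part of this matrix commutes with both projectors. What is left is
conjugation by a unitary function of $\mu$, and that is a Hamiltonian flow.
Second, the loop $\sigma(g)g$ does not change when two factors of $g$ are
exchanged or when the leftmost factor is reflected, and by Liouville's theorem
it determines the outcome of such moves. This gives \eqref{RE}. It also
expresses $\bB$ through finitely many symplectic moves, so that the Poisson
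property on $\Kr$ follows from the finite-dimensional case.

The ingredients have a history. Flows generated by functions of a moment map
are the collective motions of Guillemin and Sternberg \cite{GS}. The closest
precedent for the first observation is the work of Krajnik and Prosen \cite{KP}
and of Krajnik, Ilievski and Prosen \cite[Section 2.5]{KIP}, who gave
Hamiltonian generators for the two-body map on spheres and on Grassmannians of
equal weight. Deducing the Yang-Baxter equation from unique factorization goes
back to \cite{V,GV}, and viewing simple factors as symplectic leaves of a loop
group to Reshetikhin and Veselov \cite{RV}. The loop $\sigma(g)g$ is a form of
Sklyanin's double-row monodromy \cite{Sk}. It is used in \cite{LC} as well,
notably to show that $\bB$ is an involution, and the restriction to the graph
of $\sigma$ is taken from there.

Section 2 contains the factorization lemma and the Hamiltonian description of
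$R$. Section 3 proves the reflection equation and treats projectors. Section 4
deals with $N$-body maps and with rank one. Section 5 proves the Poisson
property on $\Kr$, and then the axiomatic version for a Poisson Lie group, whose
hypotheses turn out to force $\bB=\mathrm{id}$. Section 6 has some closing
comments. No result of \cite{LC} is used in the proofs.

\section{Preliminaries}

\subsection{Rational loops}
Let $\Kr$ be the group of rational $n\times n$ matrix functions with
$g(\infty)=I$ and $g(\overline z)^*g(z)=I$. The support $\supp g$ is the set of
points where $g$ or $g^{-1}$ has a pole. It is finite, disjoint from
$\mathbb R$, and stable under conjugation. Let $P(n)$ be the set of Hermitian
projectors, the disjoint union of the Grassmannians $P(n)_k$ of rank $k$,
$0\le k\le n$. The simple elements of $\Kr$ are
\[
g_{\alpha,P}(z)=I+\frac{\ba-\alpha}{z-\ba}\,P,\qquad
\alpha\in\mathbb C\setminus\mathbb R,\quad P\in P(n).
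\]
Note that $g_{\alpha,P}^{-1}=g_{\ba,P}$. Part (b) of the next lemma is due to
Uhlenbeck \cite{U}.

\begin{lemma}\label{fact}
\textup{(a)} Let $Z_1,\dots,Z_m$ be pairwise disjoint sets. If
$x_1\cdots x_m=y_1\cdots y_m$ in $\Kr$, with $x_j$ and $y_j$ supported in
$Z_j$, then $x_j=y_j$ for all $j$.

\textup{(b)} Every $g\in\Kr$ is a product of simple elements $g_{\alpha,P}$
with $\alpha\in\supp g$.
\end{lemma}

\begin{proof}
(a) The two sides of $y_1^{-1}x_1=(y_2\cdots y_m)(x_2\cdots x_m)^{-1}$ have no
pole in common. By Liouville's theorem both equal $I$. Now use induction.

(b) After multiplying by scalar loops $g_{\alpha,I}$ with $\alpha\in\supp g$,
we may assume that $g$ has no pole in the upper half-plane. If
$\det g(\alpha)=0$ and $\Im\alpha>0$, let $P$ project onto the orthogonal
complement of the range of $g(\alpha)$. Then $g_{\ba,P}\,g$ still has no pole
in the upper half-plane, its determinant has fewer zeros there, and its support
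lies in $\supp g$. When no zero is left, the support is empty and the loop is
$I$.
\end{proof}

\subsection{Parametric Yang-Baxter maps}
The symplectic form on each $P(n)_k$ is $\omega([X,P],[Y,P])=i\tr P[X,Y]$ for
$X,Y\in u(n)$. Equivalently, for every tangent vector $\delta P$,
\begin{equation}\label{kks}
\omega([X,P],\delta P)=i\tr(X\,\delta P).
\end{equation}
Given non-real parameters $\alpha=(\alpha_1,\dots,\alpha_N)$, define on
$P(n)^N$
\[
\Omega_\alpha=\bigoplus_{j=1}^N(-2\Im\alpha_j)\,\omega,\qquad
\Phi_\alpha(P_1,\dots,P_N)=g_{\alpha_1,P_1}\cdots g_{\alpha_N,P_N}.
\]
The Hamiltonian field $V_h$ and the bracket are fixed by
$\Omega_\alpha(V_h,\cdot)=dh$ and $\{h,h'\}=dh'(V_h)$. The refactorization
formula below is that of Terng and Uhlenbeck \cite{TU}.

\begin{prop}\label{swap}
Let $\alpha_1,\alpha_2$ be non-real, with $\alpha_2\notin\{\alpha_1,\ba_1\}$.
Put
\[
a=\Re(\alpha_2-\alpha_1),\quad b_j=\Im\alpha_j,\quad S_j=2P_j-I,\quad
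\mu=b_1S_1+b_2S_2,\quad \phi=aI-i\mu .
\]
Then $\phi$ is invertible, and
$R(\alpha_1,\alpha_2):(P_1,P_2)\mapsto(\widetilde P_1,\widetilde P_2)$, where
$\widetilde P_j=\phi P_j\phi^{-1}$, is the time-one map of a Hamiltonian flow
on $(P(n)^2,\Omega_{\alpha_1,\alpha_2})$. Moreover,
\begin{equation}\label{refac}
g_{\alpha_1,P_1}\,g_{\alpha_2,P_2}
=g_{\alpha_2,\widetilde P_2}\,g_{\alpha_1,\widetilde P_1}.
\end{equation}
\end{prop}

\begin{proof}
The $S_j$ are unitary, so the eigenvalues $x$ of the Hermitian matrix $\mu$
satisfy $|x|\ge\rho:=\bigl||b_1|-|b_2|\bigr|$. By hypothesis
$(a,\rho)\ne(0,0)$. Hence $\phi$ is invertible, and there is a smooth
$f:\mathbb R\to\mathbb R$ with $e^{if(x)}=(a-ix)/|a-ix|$ for $|x|\ge\rho$. Thus
$\phi=e^{if(\mu)}(a^2+\mu^2)^{1/2}$. Since $S_j^2=I$, the matrix
\[
\mu^2=b_1^2+b_2^2+b_1b_2(S_1S_2+S_2S_1)
\]
commutes with $S_1$ and $S_2$. Therefore
$\widetilde P_j=e^{if(\mu)}P_je^{-if(\mu)}$.

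Let $F'=f$, so that $d\tr F(\mu)=\tr(f(\mu)\,d\mu)$. By \eqref{kks}, Hamilton's
equations for $\tr F(\mu)$ are $\dot P_j=i[f(\mu),P_j]$. They give
$\dot\mu=i[f(\mu),\mu]=0$, and so
\begin{equation}\label{flow}
P_j(t)=e^{itf(\mu)}P_j\,e^{-itf(\mu)},\qquad P_j(1)=\widetilde P_j .
\end{equation}

For \eqref{refac}, let $A_j=\Re\alpha_j+ib_jS_j$. Then
$g_{\alpha_j,P_j}=(z-A_j)/(z-\ba_j)$ and $\phi=A_2^*-A_1$, and we must show
that $(z-A_1)(z-A_2)\phi=\phi(z-A_2)(z-A_1)$. The terms linear in $z$ agree
because $A_1+A_2$ and $\phi$ are both functions of $\mu$. The constant terms
are both $|\alpha_2|^2A_1-A_1A_2A_1$.
\end{proof}

We call the passage from one side of \eqref{refac} to the other an
\emph{exchange}. Throughout, $s$ denotes the map $(x,y)\mapsto(y,x)$, and
$R_{12}=R$, $R_{21}=sRs$, with or without parameters.

\subsection{The Yang-Baxter map on $\Kr$}
Let $\Kr*\Kr$ be the set of pairs of loops with disjoint supports.

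\begin{coro}\label{R}
For $(u,v)\in\Kr*\Kr$ there is a unique pair
$R(u,v)=(\widetilde u,\widetilde v)$ with $uv=\widetilde v\widetilde u$,
$\supp\widetilde u\subset\supp u$ and $\supp\widetilde v\subset\supp v$. The
loops $\widetilde u$ and $\widetilde v$ have the same zeros and poles, with the
same orders, as $u$ and $v$ respectively.
\end{coro}

\begin{proof}
Factor $u$ and $v$ by Lemma \ref{fact}(b), and exchange each factor of $u$ with
each factor of $v$. Uniqueness is Lemma \ref{fact}(a). In
$\widetilde v=uv\widetilde u^{-1}$ the outer factors are holomorphic and
invertible near $\supp v$, which gives the last claim for $\widetilde v$. The
argument for $\widetilde u$ is the same.
\end{proof}

Lemma \ref{fact}(a) also gives the Yang-Baxter equation
$R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$ on triples with disjoint supports,
since both sides rewrite $g_1g_2g_3$ in the reverse order.

\section{Reflection maps on projectors}

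Fix a Hermitian unitary matrix $U$, and put
\[
\tau(\alpha)=-\ba,\qquad c_U(P)=UPU,\qquad
\sigma(g)(z)=Ug(-\overline z)^*U .
\]
The map $\sigma$ is an involutive anti-automorphism of $\Kr$. It satisfies
$\supp\sigma(g)=-\supp g$ and
$\sigma(g_{\alpha,P})=g_{\tau(\alpha),c_U(P)}$. Let
\[
\Sigma(u,v)=(\sigma(v),\sigma(u)),\qquad T(g)=\sigma(g)g .
\]
Let $\Kr'$ be the set of $g$ with $(\sigma(g),g)\in\Kr*\Kr$. For such $g$,
define $\bB(g)$ to be the first component of $R(\sigma(g),g)$. Finally, let
$\Kr^{(2)}$ be the set of pairs $(g_1,g_2)$ for which the four sets
$\pm\supp g_1$, $\pm\supp g_2$ are pairwise disjoint.

\begin{prop}\label{alg}
\textup{(a)} $R\Sigma=\Sigma R$, and
$R(\sigma(g),g)=(\bB(g),\sigma(\bB(g)))$ for $g\in\Kr'$.

\textup{(b)} If $\supp g\subset Z$ and $Z\cap(-Z)=\emptyset$, then $\bB(g)$ is
the only loop $b$ supported in $-Z$ with $T(b)=T(g)$. In particular, $\bB$ is
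an involution of $\Kr'$.

\textup{(c)} Equation \eqref{RE} holds as an equality of maps from $\Kr^{(2)}$
to itself.
\end{prop}

\begin{proof}
(a) Apply $\sigma$ to $uv=\widetilde v\widetilde u$ and use uniqueness. It
follows that $R$ preserves the fixed set of $\Sigma$, which gives the second
claim.

(b) By (a) we have $T(g)=T(\bB(g))$, and $\supp\bB(g)=-\supp g$. Uniqueness is
Lemma \ref{fact}(a) applied to $\sigma(b)b$.

(c) Since $T(xy)=\sigma(y)T(x)y$, the value of $T$ on a product is unchanged by
\begin{equation}\label{moves}
\begin{gathered}
\text{refactorizing two adjacent factors by $R$, or}\\
\text{replacing the leftmost factor $x$ by $\bB(x)$.}
\end{gathered}
\end{equation}
Write $j$ for a factor with the support of $g_j$, and $j'$ for a factor with
the opposite support. The two sides of \eqref{RE} act on the product $g_1g_2$
by the following sequences of such moves:
\begin{align*}
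&1\,2\xrightarrow{R_{12}}2\,1\xrightarrow{\bB_2}2'\,1
\xrightarrow{R_{21}}1\,2'\xrightarrow{\bB_1}1'\,2',\\
&1\,2\xrightarrow{\bB_1}1'\,2\xrightarrow{R_{12}}2\,1'
\xrightarrow{\bB_2}2'\,1'\xrightarrow{R_{21}}1'\,2'.
\end{align*}
So the results $(x_1,x_2)$ and $(y_1,y_2)$ lie in $\Kr^{(2)}$ and satisfy
$\sigma(x_2)\sigma(x_1)x_1x_2=\sigma(y_2)\sigma(y_1)y_1y_2$. By Lemma
\ref{fact}(a) they are equal.
\end{proof}

For $\alpha\notin\mathbb R\cup i\mathbb R$ and $P\in P(n)_k$, define
\begin{equation}\label{B}
B(\alpha)(P)=U\phi P\phi^{-1}U,\qquad
\phi=2\alpha I+(\ba-\alpha)(P+UPU).
\end{equation}
Let $\iota(P)=(c_U(P),P)$, and let $\mathcal G_k=\iota(P(n)_k)$ be the graph of
$c_U$.

\begin{theorem}\label{proj}
\textup{(a)} $B(\tau(\alpha))B(\alpha)=\mathrm{id}$.

\textup{(b)} If the eight numbers $\pm\alpha_j,\pm\ba_j$, $j=1,2$, are
distinct, then on every $P(n)_k\times P(n)_\ell$
\begin{multline*}
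B_1(\alpha_1)R_{21}(\tau(\alpha_2),\alpha_1)B_2(\alpha_2)R_{12}(\alpha_1,\alpha_2)\\
=R_{21}(\tau(\alpha_2),\tau(\alpha_1))B_2(\alpha_2)
R_{12}(\tau(\alpha_1),\alpha_2)B_1(\alpha_1).
\end{multline*}

\textup{(c)} The graph $\mathcal G_k$ is symplectic for $\omega\oplus\omega$,
the map $\iota:(P(n)_k,2\omega)\to\mathcal G_k$ is a symplectomorphism, and
$R(\tau(\alpha),\alpha)$ restricts to a symplectomorphism $\Rred$ of
$\mathcal G_k$. The map $B(\alpha)=\iota^{-1}s\Rred\,\iota$ is a
symplectomorphism of $(P(n)_k,\omega)$. In fact $c_UB(\alpha)$ is the time-one
map of a Hamiltonian flow.
\end{theorem}

\begin{proof}
The matrix $\phi$ in \eqref{B} is that of Proposition \ref{swap} for the
parameters $(\tau(\alpha),\alpha)$ at the point $\iota(P)$, and it commutes
with $U$. Hence
\[
\bB(g_{\alpha,P})=g_{\tau(\alpha),B(\alpha)(P)},
\]
and (a), (b) are special cases of Proposition \ref{alg}.

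(c) As $c_U$ preserves $\omega$, we have $\iota^*(\omega\oplus\omega)=2\omega$,
which gives the first two claims. The form $\Omega_{\tau(\alpha),\alpha}$ is a
nonzero multiple of $\omega\oplus\omega$. On $\mathcal G_k$ the matrix $\mu$
commutes with $U$, so the flow \eqref{flow} preserves $\mathcal G_k$ and
restricts to a Hamiltonian flow there. Its time-one map is $\Rred$, and
$\iota^{-1}\Rred\,\iota$ sends $P$ to $\phi P\phi^{-1}$. Composing with
$c_U=\iota^{-1}s\,\iota$ gives $B(\alpha)$.
\end{proof}

\section{$N$-body maps and the rank 1 case}

The same two moves compute $\bB$ on any product of simple elements.

\begin{lemma}\label{words}
Let $\alpha_1,\dots,\alpha_N$ be non-real, not necessarily distinct, and
suppose that $Z=\{\alpha_j,\ba_j: 1\le j\le N\}$ is disjoint from $-Z$. Put
$\alpha'=(\tau(\alpha_N),\dots,\tau(\alpha_1))$. Then there is a
symplectomorphism $\Lambda:(P(n)^N,\Omega_\alpha)\to(P(n)^N,\Omega_{\alpha'})$
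with $\bB\circ\Phi_\alpha=\Phi_{\alpha'}\circ\Lambda$.
\end{lemma}

\begin{proof}
Reflect the leftmost factor of $g=\Phi_\alpha(P)$, and move it to the right
past all the factors not yet reflected. Do this $N$ times. Each exchange
involves one parameter in $-Z$ and one in $Z$, so it is allowed. By Proposition
\ref{swap}, Theorem \ref{proj}(c) and the equality
$\Im\tau(\alpha_j)=\Im\alpha_j$, each step is a symplectomorphism for the forms
attached to the current lists of parameters. Let $\Lambda$ be the composite.
The loop $b=\Phi_{\alpha'}(\Lambda(P))$ is supported in $-Z$, and $T(b)=T(g)$
by \eqref{moves}. Hence $b=\bB(g)$ by Proposition \ref{alg}(b).
\end{proof}

Now let the $4N$ numbers $\pm\alpha_j,\pm\ba_j$ be distinct. The $N$-body
reflection map is $\Pi(P_1,\dots,P_N)=(c_U(P_1^+),\dots,c_U(P_N^+))$, where the
$P_j^+$ are determined by
\begin{equation}\label{Nbody}
T(\Phi_\alpha(P))=w\,\sigma(w),\qquad
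w=g_{\alpha_N,P_N^+}\cdots g_{\alpha_1,P_1^+}.
\end{equation}

\begin{theorem}\label{N}
The map $\Pi$ is well defined, and it is a symplectomorphism of
$(P(n)_{k_1}\times\dots\times P(n)_{k_N},\Omega_\alpha)$ for all ranks
$k_1,\dots,k_N$.
\end{theorem}

\begin{proof}
Let $\tau(\alpha)=(\tau(\alpha_1),\dots,\tau(\alpha_N))$. We have
$\sigma(w)=\Phi_{\tau(\alpha)}(\Pi(P))$ and $w\,\sigma(w)=T(\sigma(w))$. So
\eqref{Nbody} says that $\bB\circ\Phi_\alpha=\Phi_{\tau(\alpha)}\circ\Pi$. By
Lemma \ref{fact}(a) there is at most one such $\Pi$. We obtain one by following
$\Lambda$ with exchanges that reverse the order of the factors. Every step is
symplectic and preserves the rank of each factor, and
$\Omega_{\tau(\alpha)}=\Omega_\alpha$.
\end{proof}

In rank one, $[p]\mapsto pp^*/p^*p$ identifies $\mathbb{CP}^{n-1}$ with
$P(n)_1$. It turns $c_U$ into $[p]\mapsto[Up]$, and $\omega$ into the
Fubini-Study form $\omega_{FS}$, up to normalization. Formula \eqref{B} becomes
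\[
B(\alpha)[p]=[\phi Up]
=\Bigl[\Bigl(I+\frac{\ba-\alpha}{\alpha+\ba}\,\frac{pp^*}{p^*p}\Bigr)Up\Bigr].
\]
Since $\bigoplus_j(\ba_j-\alpha_j)\omega_{FS}$ is a constant multiple of
$\Omega_\alpha$, Theorems \ref{proj} and \ref{N} contain
\cite[Proposition 4.3, Theorem 4.4]{LC}. When $U$ is diagonal, $\Pi$ describes
the polarizations of $N$ Manakov solitons reflected by a mixed
Dirichlet/Neumann boundary \cite{CZ,LC}.

\section{Reflection maps on Poisson Lie groups}

We first recall the Poisson structure used in \cite{LC}. Let $\mathfrak k$
consist of the matrix functions $X$, holomorphic in a punctured neighborhood of
$\infty$, with $X(\overline z)^*=-X(z)$. Write $X=X_++X_-$, where $X_+$ is
entire and $X_-(\infty)=0$. Let $(X,Y)=\oint\tr(XY)\,dz/2\pi i$, taken over a
large circle. A function $\psi$ of loops has gradient $X\in\mathfrak k$ at $g$
if $d\psi(\delta g)=(X,\delta g\,g^{-1})$. If $\psi,\chi$ have gradients $X,Y$,
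then
\[
\{\psi,\chi\}(g)=\tfrac12(JX,Y)-\tfrac12\bigl(J(g^{-1}Xg),g^{-1}Yg\bigr),
\qquad JX=X_+-X_- .
\]
We denote the Poisson tensor by $\pi$. Since $JX=X-2X_-$ and the pairing is
invariant, $\{\psi,\chi\}=d\chi(V_\psi)$ with
\begin{equation}\label{V}
V_\psi(g)=g\,(g^{-1}Xg)_--X_-\,g .
\end{equation}

\begin{lemma}\label{leaf}
The map $\Phi_\alpha:(P(n)^N,\Omega_\alpha)\to(\Kr,\pi)$ is Poisson.
\end{lemma}

\begin{proof}
The function $\psi(gh)$ has gradients $X$ and $g^{-1}Xg$ in its two variables.
The terms containing $(g^{-1}Xg)_-$ cancel when the two fields \eqref{V} are
pushed forward and added, so multiplication is Poisson. It therefore suffices
to take $N=1$.

Write $g=g_{\alpha,P}=Q+\beta P$, with $Q=I-P$ and $\beta=(z-\alpha)/(z-\ba)$.
As $g(\infty)=I$, the part $X_-$ contributes neither to \eqref{V} nor to
$d\psi(\delta g)$, so we may take $X$ entire. Put $C=QX(\ba)P$, so that
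$C^*=-PX(\alpha)Q$. From $g^{-1}Xg=PXP+QXQ+\beta QXP+\beta^{-1}PXQ$ we get
\[
V_\psi=(\ba-\alpha)\,g\Bigl(\frac{C}{z-\ba}+\frac{C^*}{z-\alpha}\Bigr)
=\frac{\ba-\alpha}{z-\ba}\,(C+C^*).
\]
This is the image under $\Phi_\alpha$ of the tangent vector $C+C^*=[C-C^*,P]$.
On the other hand, a tangent vector $\delta P=P\,\delta P\,Q+Q\,\delta P\,P$
gives
\[
\delta g\,g^{-1}=(\ba-\alpha)
\Bigl(\frac{P\,\delta P\,Q}{z-\ba}+\frac{Q\,\delta P\,P}{z-\alpha}\Bigr).
\]
Taking residues and using \eqref{kks}, we find
\[
d\psi(\delta g)=(\ba-\alpha)\tr\bigl((C-C^*)\,\delta P\bigr)
=\Omega_\alpha(C+C^*,\delta P).
\]
So $C+C^*$ is the Hamiltonian field of $\psi\circ\Phi_\alpha$, as required.
\end{proof}

Charts on $\Kr$ are not specified in \cite{LC}, so we state what smoothness
means here. A family $g_t$, with $t$ in a finite-dimensional manifold, is
smooth if locally $g_t=p_t/d_t$, where the matrix polynomial $p_t$ and the
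monic scalar polynomial $d_t$ have constant degree and smooth coefficients, and
the set of roots of $d_t$ is $\supp g_t$. A map is smooth if it sends smooth
families to smooth families and acts linearly on their velocities. Clearly
$\sigma$ is smooth. Poles persist under small perturbations, so $\Phi_\alpha$
is a smooth family near any $P$ such that all $\alpha_j$ lie in
$\supp\Phi_\alpha(P)$.

\begin{lemma}\label{smooth}
The map $R$ is smooth on $\Kr*\Kr$. Hence $\bB$ is smooth on $\Kr'$.
\end{lemma}

\begin{proof}
Let $(u,v)$ be a smooth family. By Corollary \ref{R}, its denominators also
serve for $(\widetilde u,\widetilde v)$, and
$\widetilde u^{-1}(z)=\widetilde u(\overline z)^*$ has the conjugate
denominator. The functions $x=\widetilde u^{-1}-I$ and $y=\widetilde v-I$
vanish at $\infty$, have their poles in $\supp u$ and $\supp v$ respectively,
and solve
\[
uv\,x-y=I-uv .
\]
The map $(x,y)\mapsto uv\,x-y$ is injective on such pairs. Indeed, $uv\,x=y$
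gives $\widetilde ux=\widetilde v^{-1}y$, which has no poles and so vanishes.
After clearing denominators, the numerators of $x$ and $y$ are thus the unique
solution of a finite linear system with smooth coefficients, and they are
smooth. Differentiating gives
$uv\,\dot x-\dot y=-(\dot uv+u\dot v)\widetilde u^{-1}$. By the same
injectivity, $(\dot x,\dot y)$ is a linear function of $(\dot u,\dot v)$.
\end{proof}

Let $\sigma$ be a Poisson involution of any Poisson Lie group $(G,\pi)$, and
now write $\iota(g)=(\sigma(g),g)$. The graph $\iota(G)$ is the fixed set of
$\Sigma$. Its \emph{induced structure} \cite{X} is the image of $\pi\oplus\pi$
under the projection $\frac12(1+\Sigma_*)$. In the coordinate $g$ this
projection is $(v,w)\mapsto\frac12(\sigma_*v+w)$, so the induced structure is
\begin{equation}\label{half}
\iota_*\bigl(\tfrac14\sigma_*\pi+\tfrac14\pi\bigr)=\tfrac12\,\iota_*\pi .
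\end{equation}

\begin{theorem}\label{loop}
\textup{(a)} $R$ commutes with $\Sigma$. Its restriction $\Rred$ to
$\iota(\Kr')$ is a Poisson diffeomorphism for every nonzero multiple of the
induced structure.

\textup{(b)} $\bB=\iota^{-1}s\Rred\,\iota$, and $\bB$ is a Poisson
diffeomorphism of $\Kr'$.

\textup{(c)} $\bB$ satisfies the reflection equation \eqref{RE} on $\Kr^{(2)}$.
\end{theorem}

\begin{proof}
The algebraic assertions are in Proposition \ref{alg}, and $\bB$ is a smooth
involution by Lemma \ref{smooth}. Given $g\in\Kr'$, use Lemma \ref{fact}(b) to
write $g=\Phi_\alpha(P)$ with all $\alpha_j\in\supp g$. Let $\pi_\alpha$ be the
Poisson tensor of $\Omega_\alpha$. By Lemmas \ref{leaf} and \ref{words},
\[
\bB_*\pi(g)=(\bB\circ\Phi_\alpha)_*\pi_\alpha(P)
=(\Phi_{\alpha'}\circ\Lambda)_*\pi_\alpha(P)=\pi(\bB(g)).
\]
Thus $\bB$ is Poisson. The same computation shows that $\sigma$ is Poisson on
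$\Kr$, with $\Lambda$ replaced by the symplectomorphism
$(P_1,\dots,P_N)\mapsto(c_U(P_N),\dots,c_U(P_1))$. Finally,
$\Rred=\iota\,\sigma\bB\,\iota^{-1}$ by Proposition \ref{alg}(a), so (a)
follows from \eqref{half}.
\end{proof}

This is \cite[Corollary 5.11]{LC}. We turn to the axiomatic version,
\cite[Theorem 5.7]{LC}. Let $G$ be a Poisson Lie group, and let $\sigma$ be a
Poisson involution which is an anti-automorphism. Let $G*G\subset G\times G$ be
open and invariant under $s$ and $\Sigma$, and put $G_g=\{h:(g,h)\in G*G\}$.
Let $R(g,h)=(\eta_h(g),\xi_g(h))$ map $G*G$ to itself, and assume that
\begin{enumerate}
\item[(i)] $gh=\xi_g(h)\eta_h(g)$, \ $G_{\xi_g(h)}=G_h$ \ and \
$G_{\eta_h(g)}=G_g$;
\item[(ii)] $R\Sigma=\Sigma R$;
\item[(iii)] $x\sigma(x)=1$ only for $x=1$.
\end{enumerate}
All of this is part of assumptions (A1)--(A4) of \cite{LC}, where (ii) and
(iii) are (5.8) and (5.12). Put $G'=\iota^{-1}(G*G)$ and
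$\bB(g)=\eta_g(\sigma(g))$. Let $G^{(2)}$ be the set of
$(g_1,g_2)\in G'\times G'$ such that $(g_1,g_2)$ and $(g_1,\sigma(g_2))$ lie in
$G*G$.

\begin{theorem}\label{abstract}
Under these assumptions, Theorem \ref{loop} holds with $G$ in place of $\Kr$.
In fact $\bB$ is the identity.
\end{theorem}

\begin{proof}
Let $b=\bB(g)$. By (ii), $R(\sigma(g),g)=(b,\sigma(b))$, and then
$\sigma(g)g=\sigma(b)b$ by (i). So $x=\sigma(bg^{-1})$ satisfies
$x\sigma(x)=\sigma(g)^{-1}\sigma(b)\,b\,g^{-1}=1$, and (iii) gives $b=g$. Hence
$\Rred=\iota\,\sigma\,\iota^{-1}$, and (a), (b) follow from \eqref{half}. Both
sides of \eqref{RE} reduce to $R_{21}R_{12}$. It remains to see that $G^{(2)}$
is preserved. Since $G*G$ is symmetric and $G_{\sigma(g)}=\sigma(G_g)$,
membership of $(g_1,g_2)$ in $G^{(2)}$ depends only on the sets $G_{g_1}$ and
$G_{g_2}$. By (i), $R_{12}$ and $R_{21}$ do not change these sets.
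\end{proof}

\begin{remark}
Condition (iii) fails in $\Kr$, where $\bB$ reverses supports. So Theorem
\ref{loop} is not a special case of Theorem \ref{abstract}, and it also
receives a separate argument in \cite{LC}. Nor can (iii) simply be dropped.
Take $G=(\mathbb R^2,+)$ with $\{x,y\}=y$, $\sigma(x,y)=(x,-y)$,
$G*G=G\times G$ and
\[
R\bigl((x,y),(x',y')\bigr)=\bigl((x,y-xx'),(x',y'+xx')\bigr).
\]
Here $\xi$ and $\eta$ are actions and (i), (ii) hold, but
$\bB(x,y)=(x,-y-x^2)$ is not Poisson. Neither is $R$. Thus the assertion in
\cite[Theorem 5.4(b)]{LC}, that compatible partial actions always give a
Poisson map $R$, needs a further hypothesis.
\end{remark}

\section{Conclusion}

The geometry of these reflection maps comes from the single flow \eqref{flow}.
Unique factorization carries it from two projectors to $N$ projectors, and from
there to $\Kr$. The proof also yields an explicit generator. With
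$a=2\Re\alpha$ and $\mu=2(\Im\alpha)(P+UPU-I)$, the map $c_UB(\alpha)$ is the
time-one map, for the form $\Omega_\alpha$, of the Hamiltonian
\[
\tfrac12\tr\Bigl(\tfrac a2\log(a^2+\mu^2)-\mu\arctan\frac{\mu}{a}\Bigr),
\]
and the matrix $P+UPU$ is conserved. This may help with the question of
integrability raised in \cite{LC}. We have not considered the positions and
phases of the solitons, which the full scattering map would also have to
record.

\end{document}
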